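# How many optimal resetting probabilities can an absorbing Markov chain have?

Claude

*Autonomous unpublished manuscript*

## Abstract

Resetting shortens the mean first passage time (MFPT) of an absorbing Markov chain whenever the MFPT has a negative slope at zero resetting probability. This sufficient condition says nothing about the rest of the curve, which we study here. Suppose that the chain has $n$ transient states and that the resetting state is $d$ steps from absorption. We prove that the MFPT takes any value at most $n-d+1$ times. If the chain contains a reversible dead end of $b$ states, the number is also at most $2(n-d-b)+2$. The smaller bound is attained on every tree with one target, and the first on every 2-connected network with $d\ge2$. For these networks we obtain the exact maximal number of optimal resetting probabilities, and we determine when the slope condition is necessary as well as sufficient. It is so for the symmetric random walk and the voter model, but it fails on a tree with four transient states.

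## I. Introduction

The time at which a random process first reaches a target controls many phenomena, from chemical reactions to the formation of consensus [1]. Interrupting the process and starting it again can shorten this time [2]. Evans and Majumdar [3] showed that a diffusive search has an optimal resetting rate. Pal and Reuveni [4] showed that rare resetting helps if the standard deviation of the first passage time exceeds its mean.

Several authors have treated discrete time and space. Avrachenkov et al. [5] studied hitting times of Markov chains with restart, Riascos et al. [6] considered walks on networks, and Bonomo and Pal [7] gave the discrete form of the criterion of Ref. [4]. Flynn and Pilyugin [8] obtained conditions from log-concavity or log-convexity of the first passage law. Closest to our work, Chen, Li and Huang [9] expressed the unconditional MFPT (uMFPT) of any absorbing chain through a deformed fundamental matrix. They showed that a negative initial slope $\Delta$ is sufficient for resetting to help, and pointed out that it need not be necessary.

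The criterion does fail in some models. Pal and Prasad [10] described discontinuous resetting transitions by a Landau expansion. Ahmad et al. [11] found such transitions in models with two absorbing boundaries, but not in their counterparts with one. Competing minima also arise with several resetting sites [12,13], and recent work on networks still uses the slope as a sufficient test only [14]. To our knowledge, it has not been determined how many optima a given network can support, or on which networks the slope test is decisive.

In this paper we answer both questions for single-target trees and for 2-connected networks whose resetting state is not adjacent to a target. Our upper bounds allow any number of targets and do not require the whole chain to be reversible.

Section II writes the uMFPT as a ratio of polynomials. Section III derives the upper bounds, and Sec. IV shows that they are attained. Section V gives the necessary and sufficient condition, Sec. VI applies it, and Sec. VII concludes.

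## II. Search on an absorbing Markovian network under resetting

Let $\mathbf Q$ be the transition matrix among $n$ transient states, and $\mathbf R$ the matrix from transient to absorbing states. We assume that absorption is certain from every state. The walker starts at $i$. At each step it is reset to a transient state $r$ with probability $\gamma$, and otherwise it follows the chain. With $\mathbf Z_\gamma=[\mathbf I-(1-\gamma)\mathbf Q]^{-1}$, the uMFPT and its initial slope are [9]

$$\langle\tau_i\rangle=\frac{\sum_j(\mathbf Z_\gamma)_{ij}}{1-\gamma\sum_j(\mathbf Z_\gamma)_{rj}},\qquad 
\Delta=\langle\tau_i^0\rangle\langle\tau_r^0\rangle-\sum_j(\mathbf Q\mathbf Z_0^2)_{ij},\tag{1}$$

where the superscript $0$ means $\gamma=0$.

Let $d$ be the least number of steps from $r$ to an absorbing state. A shortest path visits $d$ transient states, so

$$\ell=n-d$$

transient states lie off it. We denote by $\mathcal N$ the largest number, over all $c$, of solutions $\gamma\in[0,1)$ of $\langle\tau_i\rangle=c$. Solutions are always counted with multiplicity.

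Put $s=\gamma/(1-\gamma)\in[0,\infty)$ and $\mathbf L=\mathbf I-\mathbf Q$. Then $\mathbf Z_\gamma=(1+s)(s\mathbf I+\mathbf L)^{-1}$ and $\mathbf L\mathbf 1=\mathbf R\mathbf 1$, where $\mathbf 1$ is a column of ones. Equation (1) becomes

$$\langle\tau_i\rangle=(1+s)\frac{x_i}{F_r},\qquad (s\mathbf I+\mathbf L)\mathbf x=\mathbf 1,\qquad (s\mathbf I+\mathbf L)\mathbf F=\mathbf R\mathbf 1.\tag{2}$$

Note that $F_u=1-sx_u>0$.

For a diagonal matrix $\mathbf T=\mathrm{diag}(t_u)$, expanding the cofactors in the $t_u$ gives

$$\mathrm{adj}(\mathbf T+\mathbf L)_{uv}=\sum_{S\not\ni u,v}\Big(\prod_{w\in S}t_w\Big)\det\mathbf L_S\,(\mathbf L_S^{-1})_{uv}.\tag{3}$$

Here $S$ runs over sets of transient states, and $\mathbf L_S=\mathbf I-\mathbf Q_S$ is $\mathbf L$ with the rows and columns in $S$ removed. The spectral radius of $\mathbf Q_S$ is below one, so $\det\mathbf L_S>0$ and $\mathbf L_S^{-1}=\sum_{k\ge0}\mathbf Q_S^k$. Every coefficient in Eq. (3) is therefore nonnegative. It is positive exactly when $v$ can be reached from $u$ while avoiding $S$.

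## III. Upper bounds

### A. Arbitrary chains

By Cramer's rule,

$$\langle\tau_i\rangle-c=\frac{f(s)}{D(s)},\qquad f=(1+s)N-cD,\tag{4}$$

where

$$N=[\mathrm{adj}(s\mathbf I+\mathbf L)\mathbf 1]_i,\qquad D=[\mathrm{adj}(s\mathbf I+\mathbf L)\mathbf R\mathbf 1]_r>0 .$$

The terms $v=i$ of Eq. (3) show that $N$ has a positive coefficient in every degree from $0$ to $n-1$. A set $S$ contributes to $D$ only if some path from $r$ to absorption avoids it. This forces $|S|\le\ell$, so $\deg D\le\ell$. In particular, $\langle\tau_i\rangle\to\infty$ as $\gamma\to1$.

The coefficients of $f$ in degrees $\ell+1,\dots,n$ are thus positive, and $f^{(\ell+1)}>0$ on $[0,\infty)$. Rolle's theorem gives

$$\mathcal N\le\ell+1.\tag{5}$$

### B. Chains with a dead end

A *dead end* is a set $\mathcal D$ of transient states, containing neither $i$ nor $r$, with two properties:

1. Every transition into or out of $\mathcal D$ comes from or leads to one transient state $y\notin\mathcal D$.
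2. There are weights $m_u>0$ with $m_uQ_{uv}=m_vQ_{vu}$ for $u,v\in\mathcal D\cup\{y\}$. We normalize $m_y=1$.

The set $\mathcal D$ need not be connected and may contain cycles. Let $b=|\mathcal D|$ and $K=\ell-b$.

We first eliminate $\mathcal D$ from Eq. (2). Let $\mathbf L'$ be the block of $\mathbf L$ on $\mathcal D$. Since $(\mathbf L'\mathbf 1)_u=Q_{uy}$, the rows $u\in\mathcal D$ give

$$x_u-x_y=(1-sx_y)\,h_u,\qquad F_u-F_y=-sF_y\,h_u,\qquad \mathbf h=(s\mathbf I+\mathbf L')^{-1}\mathbf 1 .$$

The dead end therefore enters row $y$ only through $V(s)=\sum_{u\in\mathcal D}Q_{yu}h_u$. Detailed balance makes $\mathbf L'$ self-adjoint for the scalar product with weights $m_u$, and $Q_{yu}=m_u(\mathbf L'\mathbf 1)_u$. Its eigenvalues $\nu_k$ are positive, and in an orthonormal eigenbasis $\boldsymbol\phi_k$,

$$V(s)=\langle \mathbf L'\mathbf 1,\mathbf h\rangle=\sum_k\frac{\nu_k\langle\mathbf 1,\boldsymbol\phi_k\rangle^2}{s+\nu_k}.\tag{6}$$

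Let $\mathbf L^c$ and $\mathbf R^c$ belong to the chain on the remaining $n-b$ transient states, in which a jump from $y$ into $\mathcal D$ is replaced by staying at $y$. Put $\mu_y=1+V$, and $\mu_u=1$ for $u\neq y$. Equation (2) reduces to

$$[s\,\mathrm{diag}(\boldsymbol\mu)+\mathbf L^c]\,\mathbf x=\boldsymbol\mu,\qquad [s\,\mathrm{diag}(\boldsymbol\mu)+\mathbf L^c]\,\mathbf F=\mathbf R^c\mathbf 1.\tag{7}$$

A shortest path does not enter $\mathcal D$, because it would visit $y$ twice. The reduced chain thus has the same $d$, and it has $K$ states off a shortest path.

Now apply Eq. (3) to Eq. (7) with $t_u=s\mu_u$. The entry $\mathrm{adj}_{iy}$ does not contain $t_y$, so $V$ occurs at most linearly. Equation (4) then holds with $N=N^0+VN^1$ and $D=D^0+VD^1$. The four polynomials have nonnegative coefficients, and $D^0,D^1$ have degree at most $K$. Hence

$$f=A(s)V(s)+B(s),\qquad A=(1+s)N^1-cD^1,\qquad B=(1+s)N^0-cD^0.\tag{8}$$

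The coefficients $A_j,B_j$ of $s^j$ are nonnegative for $j>K$. Those with $j=K+1$ are positive, as the following terms with $v=i$ show.

- Any $S\not\ni i$ of size $K$ contributes $s^K$ to $N^0$, so $B_{K+1}>0$.
- If $i=y$, the same $S$ contributes $s^K$ to $N^1$. If $i\ne y$, a set $S$ of size $\max(K,1)$ that contains $y$ but not $i$ contributes $s^{|S|}$ to $N^1$. In both cases $A_{K+1}>0$.

To count the zeros of $f$ we use a rule of signs. Let $\mathcal S$ be the class of finite sums $w_0+\sum_k w_k/(s+\nu_k)$ with $w_0,w_k\ge0$ and $\nu_k>0$.

**Lemma.** *Let $V\in\mathcal S$, let $A,B$ be real polynomials, and write $(C_1,C_2,C_3,\dots)=(A_0,B_0,A_1,B_1,\dots)$. Suppose that $C_{t+1},C_{t+2}>0$ for some $t\ge0$, and that all later entries are nonnegative. Then $AV+B$ has at most $t$ zeros in $[0,\infty)$.*

This rule is closely related to the total nonnegativity of Hurwitz matrices [15]. Appendix A proves it directly by the classical Schur–Nevanlinna reduction. Applying it to Eq. (8) with $t=2K+2$, and recalling Eq. (5), we obtain our first result.

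**Theorem 1.** *For any absorbing chain, any $i$ and $r$, and any dead end of $b\ge0$ states,*

$$\mathcal N\le M:=\min\{\ell+1,\;2(\ell-b)+2\}.\tag{9}$$

The theorem has two direct consequences.

First, there are at most $\lceil M/2\rceil$ *optimal* resetting probabilities, meaning global minimizers in $[0,1)$. Indeed, each nonzero minimizer is at least a double solution.

Second, the set where $\langle\tau_i\rangle<\langle\tau_i^0\rangle$ consists of at most $\lfloor M/2\rfloor$ intervals, which we call *beneficial windows*. Indeed, each window has two endpoints, and a shared endpoint is a multiple solution.

## IV. Networks that attain the bounds

In this section $i=r$. A network is an undirected graph on the states. A chain *on* the network has positive transition probabilities out of transient states exactly along its edges, and arbitrary holding probabilities.

### A. Prescribing the solutions

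Fix a shortest path $r=v_1,\dots,v_d$, followed by an absorbing state $v_{d+1}$. Partition the transient states into connected parts $T_j\ni v_j$, $1\le j\le d$, and put $b_j=|T_j|-1$. Let $q\ge0$ be an integer with

$$\sum_{j=1}^d\min\{b_j,\lceil q/2\rceil\}\ge q.\tag{10}$$

We shall place $q+1$ solutions at will, by perturbing a chain whose uMFPT is nearly independent of $s$ on the relevant scale.

Assign conductances $\kappa_{uv}=\kappa_{vu}>0$ to the edges and masses $m_u>0$ to the transient states. Let the walker jump from $u$ to $v$ with probability $\varepsilon\kappa_{uv}/m_u$, and stay at $u$ otherwise. This chain is reversible. With $s=\varepsilon\sigma$, Eq. (2) reads

$$\varepsilon\langle\tau_r\rangle=(1+\varepsilon\sigma)\frac{1/F_r-1}{\sigma},\qquad \sigma m_uF_u+\sum_v\kappa_{uv}(F_u-F_v)=0,\tag{11}$$

where $F=1$ on absorbing states. We choose the parameters as follows.

- *Path.* Fix $0=\rho_1<\dots<\rho_{d+1}=\rho$, and give the edge $v_jv_{j+1}$ conductance $1/(\rho_{j+1}-\rho_j)$. The state $v_1$ has mass $1$. For $j\ge2$, $v_j$ has mass $\varepsilon a_j$, where $a_j$ exceeds the sum of its two path conductances. We put $a_1=0$.
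- *Branches.* Distribute the numbers $1,\dots,\ell$ among the parts, giving $b_j$ of them to $T_j$. Define $V_j(\sigma)=\sum w_k/(\sigma+k)$, summed over the numbers of $T_j$, with $w_k>0$. By Appendix B, a spanning tree of $T_j$ can be given masses and conductances proportional to $\varepsilon$ such that its elimination adds $\varepsilon V_j$ to the mass of $v_j$. These parameters are analytic in the $w_k$.
- *Other edges.* Every remaining edge has conductance $\varepsilon^3$.

For small $\varepsilon>0$ the holding probabilities are positive, so the chain is well defined.

Divide the rows of Eq. (11) that belong to states off the path by $\varepsilon$. At $\varepsilon=0$ the resulting system is block triangular and nonsingular for $\sigma\ge0$. Hence $F_r$ is analytic in $(\varepsilon,\sigma,w)$ near $\varepsilon=0$, and the remaining edges change it only by $O(\varepsilon^2)$. The same holds for $(1/F_r-1)/\sigma$, since $F_r=1$ at $\sigma=0$.

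Without those edges, $v_j$ has effective mass $\mu_j=\delta_{j1}+\varepsilon(a_j+V_j)$. Put $U_j=F_{v_j}/F_r$. Summing Eq. (11) twice along the path gives

$$U_j=1+\sigma\sum_{l<j}(\rho_j-\rho_l)\mu_lU_l .\tag{12}$$

Thus $U_1=1$, $U_j=1+\sigma\rho_j+O(\varepsilon)$ and $U_{d+1}=1/F_r$. It follows that

$$\Phi(\sigma):=\langle\tau_r\rangle-\frac\rho\varepsilon=\rho\sigma+\sum_{j=1}^d(\rho-\rho_j)(1+\rho_j\sigma)\,[a_j+V_j(\sigma)]+O(\varepsilon).$$

At $\varepsilon=0$ this has the form

$$\Phi=\omega\sigma+\text{const}+\sum_{k=1}^{\ell}\frac{\beta_kw_k}{\sigma+k},\qquad \beta_k=(\rho-\rho_j)(1-k\rho_j).\tag{13}$$

Here $T_j$ is the part that holds $k$, and $\omega=\rho+\sum_j(\rho-\rho_j)\rho_ja_j>0$ does not depend on $w$.

We next arrange that $\beta_k$ has sign $(-1)^{q-k}$ for $1\le k\le q$. Call such a $k$ *positive* if $q-k$ is even, and *negative* otherwise. By Eq. (10) we can choose integers $0\le b_j'\le\min\{b_j,\lceil q/2\rceil\}$ with sum $q$. List the positive numbers in decreasing order, followed by the negative ones in decreasing order. Deal this list to $T_1,T_2,\dots$ in consecutive blocks of lengths $b_j'$. The numbers $k>q$ fill the remaining places.

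If $q=0$, any $\rho_j$ will do. Otherwise let $T_J$ be the last part that receives a positive number. It receives the $g$ smallest positive numbers and the $e$ largest negative ones, where $g+e=b_J'$. The largest of the former is $q-2\lceil q/2\rceil+2g$. If $e>0$, the smallest of the latter is $q+1-2e$, which is larger by

$$1+2(\lceil q/2\rceil-b_J')\ge1 .$$

We then choose $1/\rho_J$ strictly between the two. If $e=0$, we take $\rho_J<1/q$. The case $J=1$ forces $g=\lceil q/2\rceil$ and $e=0$, so it is consistent with $\rho_1=0$. Finally we take the increasing sequence $\rho_j$ below $1/q$ for $j<J$ and above $1$ for $j>J$. All the signs are now as required.

Fix any $0\le\sigma_1\le\dots\le\sigma_{q+1}$, and set $w_k=\eta$ for $k>q$. We require $\Phi-c'$ to vanish at the $\sigma_l$, with multiplicity. These are $q+1$ equations for $w_1,\dots,w_q$ and $c'$.

At $\varepsilon=0$ the equations are linear. They are nonsingular, since a nonzero combination of $1$ and the $1/(\sigma+k)$, $k\le q$, has at most $q$ zeros. At $\eta=0$ their solution is given by the partial fractions of

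$$\Phi-c'=\omega\,\frac{\prod_{l=1}^{q+1}(\sigma-\sigma_l)}{\prod_{k=1}^{q}(\sigma+k)}.\tag{14}$$

The residue at $-k$ has sign $(-1)^{q+1}(-1)^{k-1}=(-1)^{q-k}$, which is the sign of $\beta_k$. Hence $w_1,\dots,w_q>0$.

This remains true for a small fixed $\eta>0$. The implicit function theorem then gives a positive solution for all small $\varepsilon>0$. By Eq. (14) and continuity, $(\Phi-c')/\prod_l(\sigma-\sigma_l)$ stays positive on any fixed bounded interval of $\sigma\ge0$. We have proved the following.

**Theorem 2.** *Assume Eq. (10), and let $0\le\sigma_1\le\dots\le\sigma_{q+1}$. For all small $\varepsilon>0$ there are a reversible chain on the network and a constant $c$ such that, for $s=\varepsilon\sigma$ and $0\le\sigma\le\sigma_{q+1}+1$, the difference $\langle\tau_r\rangle-c$ equals $\prod_l(\sigma-\sigma_l)$ times a positive analytic function.*

### B. Trees and 2-connected networks

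Suppose first that the transient states form a tree and that only one of them is adjacent to absorption. We call this a *single-target tree*. The parts $T_j$ are then unique. We call $T_j\setminus\{v_j\}$ the *side branch* at $v_j$, and put $b=\max_jb_j$. Every chain on a tree satisfies detailed balance, so the largest side branch is a dead end and Eq. (9) applies.

Equation (10) holds for every $q\le M-1=\min\{\ell,2(\ell-b)+1\}$. If $b\le\lceil q/2\rceil$, its left side equals $\ell$. Otherwise the largest branch contributes $\lceil q/2\rceil$. The other branches contribute at least $\lfloor q/2\rfloor$, because they contain $\ell-b\ge\lfloor q/2\rfloor$ states.

Suppose next that the graph of transient states is 2-connected and that $d\ge2$. Any number of targets is allowed. Appendix C gives a partition with $\max_jb_j\le\lceil\ell/2\rceil$. The same argument then verifies Eq. (10) for every $q\le\ell$.

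In both cases we take $q+1$ equal to the upper bound, so that Theorem 1 excludes any further solution.

- Make all solutions double, except for a simple one at $0$ when $q+1$ is odd. Then $\langle\tau_r\rangle\ge c$ everywhere, and every solution is optimal.
- Alternatively, make them all simple, with $\sigma_1=0$. This gives the largest number of beneficial windows.

**Theorem 3.** *Let $i=r$. The maximum of $\mathcal N$ over all chains on a network is*

$$\mathcal N_{\max}=\begin{cases}\min\{\ell+1,\,2(\ell-b)+2\}&\text{on a single-target tree with largest side branch of size }b,\\[2pt] \ell+1&\text{on a 2-connected network with }d\ge2.\end{cases}\tag{15}$$

*The maximal number of optimal resetting probabilities is exactly $\lceil\mathcal N_{\max}/2\rceil$. The maximal number of beneficial windows is exactly $\lfloor\mathcal N_{\max}/2\rfloor$. All these maxima are attained by reversible chains.*

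The positive optimal values of $\gamma/(1-\gamma)$ can be prescribed freely, up to a common small factor. Taking all $\sigma_l=0$ also shows that the Landau expansion [10] of $\langle\tau_r\rangle-\langle\tau_r^0\rangle$ can start at order $\gamma^{\mathcal N_{\max}}$. By Theorem 1 it cannot start later.

## V. Necessary and sufficient condition for optimizing the uMFPT

Assume that $M\le2$, and let $\gamma_*\in[0,1)$ be a stationary point of $\langle\tau_i\rangle$. The value $c$ taken there is attained with multiplicity at least two. By Theorem 1 the multiplicity is exactly two, and $c$ is attained nowhere else. Since $\langle\tau_i\rangle$ diverges as $\gamma\to1$, it exceeds $c$ on both sides of $\gamma_*$. Every stationary point is therefore the unique global minimum.

If $\Delta<0$, such a point exists in $(0,1)$. If $\Delta=0$, it is $\gamma=0$. If $\Delta>0$, there is none, because the first one would lie above $\langle\tau_i^0\rangle$.

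Conversely, suppose that Eq. (10) holds for $q=2$. Apply Theorem 2 with $0=\sigma_1<\sigma_2<\sigma_3$. The resulting chain has $\Delta>0$, yet resetting is beneficial between $\sigma_2$ and $\sigma_3$. By Sec. IV B, this covers single-target trees with $b<\ell$, and 2-connected networks with $d\ge2$ and $\ell\ge2$.

**Theorem 4.**

*(a) Suppose that the states off a shortest path from $r$ form a dead end, or that there is at most one such state. Then resetting can lower the uMFPT if and only if $\Delta<0$. In that case the uMFPT decreases to a unique minimum and then increases. If $\Delta\ge0$, it is strictly increasing.*

*(b) Let $i=r$. On a single-target tree, $\Delta<0$ is necessary for resetting to help for every chain if and only if at most one side branch is nonempty. On a 2-connected network with $d\ge2$, it is necessary for every chain if and only if $\ell\le1$.*

In part (a), the motion outside the dead end need not be reversible, and $i$ may differ from $r$.

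## VI. Applications

### A. Symmetric random walk and voter model

Consider a birth–death chain on $1,\dots,n$, absorbed at $0$ and $n+1$, that is symmetric under $u\mapsto n+1-u$. The distance to the nearer end is again a birth–death chain, with one absorbing end and the same absorption time. The states beyond $r$ form a dead end of this folded chain. Theorem 4(a) therefore applies whenever $i$ is no farther from the boundary than $r$.

For the simple symmetric walk, put $\theta_u=u(n+1-u)$. The slope computed in Ref. [9] is

$$\Delta=\frac{\theta_i}{6}\left[6\theta_r-\theta_i+5-(n+1)^2\right].$$

For $\theta_i\le\theta_r$, resetting is thus beneficial **if and only if**

$$6\theta_r-\theta_i<(n+1)^2-5,\tag{16}$$

and the optimal probability is then unique.

In the voter model on a complete graph, the number of voters holding one opinion is also a symmetric birth–death chain. Resetting to the initial configuration therefore shortens the mean consensus time exactly when $\Delta<0$, for every system size. For 100 voters, Ref. [9] found $\Delta<0$ when the initial minority has at most 18 members. Theorem 4 shows that no resetting probability helps in the remaining cases.

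### B. A discontinuous transition with one target

The smallest single-target tree with two side branches has a path $v_1,v_2$ and one leaf attached to each of these states. Choose the transitions as follows.

- From $v_1=i=r$, the walker moves to its leaf with probability $4/5$ and to $v_2$ with probability $1/5$.
- From $v_2$, it moves to its leaf with probability $2/3$, and to $v_1$ or the target with probability $1/6$ each.
- From a leaf, it returns with probability $p$ and otherwise stays.

This is Eq. (11) with $\varepsilon=1$, unit path conductances, and effective masses $\mu_1=5+4/(s+p)$ and $\mu_2=6+4/(s+p)$. Equation (12) gives

$$\langle\tau_r\rangle=(1+s)(2\mu_1+\mu_2+s\mu_1\mu_2),\qquad \langle\tau_r^0\rangle=16+\frac{12}p,\qquad\Delta=46+\frac{56}p+\frac4{p^2}.\tag{17}$$

The slope is positive for every $p$. Nevertheless, at $\gamma=1/2$ we have $\mu_1<9$ and $\mu_2<10$, so $\langle\tau_r\rangle<236$. Resetting therefore helps for $p\le1/20$, and the speedup diverges as $p\to0$.

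For $p=1$, by contrast,

$$\langle\tau_r\rangle=28+16s+\frac{s(5s+9)(6s+10)}{1+s},$$

which is increasing. Since $\Delta>0$ throughout, the optimal probability jumps away from zero at some intermediate $p$. Two dead ends thus produce the kind of transition that Ref. [11] obtained with two absorbing boundaries.

### C. Simple random walks on trees

Tuned transition probabilities are not essential. For $d\ge2$, the proof of Theorem 2 also applies to $\Theta(\sigma)=(1/F_r-1)/\sigma$, with $\omega$ replaced by $\omega-\rho>0$. Hence there are weighted single-target trees on which $\Theta$ crosses one level as often as we like.

These crossings survive small changes of the weights. We may therefore take the resistances $1/\kappa_{uv}$ to be rational and, after a common rescaling, integers. Replace each edge by a path of $1/\kappa_{uv}$ edges, and attach $\lfloor\Lambda m_u\rfloor$ leaves to each original transient state $u$.

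The simple random walk on this tree obeys Eq. (11) with $\varepsilon=1$, unit conductances, and masses equal to the degrees. Each new leaf adds $1+1/(1+s)$ to the effective mass of its neighbor. Put $s=\sigma/(2\Lambda)$ and let $\Lambda\to\infty$. The equations tend to those of the weighted tree, so $\langle\tau_r\rangle/(2\Lambda)\to\Theta(\sigma)$. The uMFPT of a simple random walk on an unweighted tree with one target can thus cross a given level arbitrarily many times.

## VII. Conclusions

We have bounded how often the uMFPT of an absorbing chain can take the same value as the resetting probability varies. The bounds depend only on the number of states off a shortest path and on the size of a dead end. They are exact on single-target trees and on 2-connected networks with $d\ge2$. On these networks they determine the maximal number of optimal probabilities, and they settle when the sufficient condition of Ref. [9] is also necessary.

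Two questions remain open. We have not found $\mathcal N_{\max}$ for all networks, in particular not for asymmetric chains with two absorbing ends. Also, when $M>2$, our count covers global optima and beneficial windows but not metastable minima of different heights.

## Appendix A: Proof of the lemma

Let $V\in\mathcal S$ be nonzero. It is positive on $[0,\infty)$ and, unless constant, strictly decreasing between its poles. It has one simple zero between consecutive poles, and one more to the left of all poles if $w_0>0$. By a degree count these are all its zeros. Hence

$$\frac1{V(s)}=\alpha+\alpha's-\sum_k\frac{\xi_k}{s+\lambda_k},\qquad \alpha'\ge0,\quad \xi_k,\lambda_k>0.\tag{A1}$$

For any $s_0\ge0$ it follows that

$$\tilde V(s):=\frac{1/V(s)-1/V(s_0)}{s-s_0}=\alpha'+\sum_k\frac{\xi_k}{(s_0+\lambda_k)(s+\lambda_k)}\in\mathcal S.\tag{A2}$$

We use induction on $t$. If $t=0$, then $f=AV+B\ge B>0$ on $[0,\infty)$.

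Let $t\ge1$. If $V=0$, put $j=\lfloor t/2\rfloor$. Then $B_j$ is one of $C_{t+1},C_{t+2}$, so $f^{(j)}>0$ on $[0,\infty)$ and $f$ has at most $j$ zeros there.

Otherwise, suppose that $f(s_0)=0$ for some $s_0\ge0$, and put $\zeta=1/V(s_0)>0$. The polynomial $A+\zeta B$ vanishes at $s_0$, and Eq. (A2) gives

$$f=(s-s_0)\,V\,(B\tilde V+\tilde B),\qquad \tilde B=\frac{A+\zeta B}{s-s_0}.$$

The coefficients of the quotient are

$$\tilde B_j=\sum_{l>j}(A_l+\zeta B_l)\,s_0^{\,l-j-1}.$$

The new coefficient list is $(\tilde C_1,\tilde C_2,\dots)=(B_0,\tilde B_0,B_1,\tilde B_1,\dots)$. Each $\tilde C_k$ equals $C_{k+1}$ plus a nonnegative combination of later entries of the old list. So $B\tilde V+\tilde B$ satisfies the hypothesis with $t-1$ in place of $t$. It has at most $t-1$ zeros, and $f$ has at most $t$. ∎

## Appendix B: Realizing a side branch

The following continued-fraction construction is classical; see Ref. [16] for its matrix form on trees. Consider a rooted tree with $b$ vertices besides the root. Let $V=\sum_{k=1}^bw_k/(\sigma+\nu_k)$, with distinct $\nu_k>0$ and $w_k>0$. We find masses and conductances whose elimination from Eq. (11) adds $V$ to the mass of the root, by induction on $b$.

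Contributions of different children add. After dividing the poles among their subtrees according to size, we may assume that the root has one child. Let this child have mass $m$ and edge conductance $\kappa$, and let its descendants contribute $W$. Eliminating the child gives

$$\frac1V=\frac\sigma\kappa+\frac1{m+W}.$$

Choose $\kappa=\sum_kw_k$. By Eq. (A1), $Y=1/V-\sigma/\kappa$ is a constant minus $b-1$ fractions with positive weights and negative poles. Moreover $Y(\infty)\ge Y(0)>0$.

Thus $Y$ has $b-1$ simple negative zeros, at which it is increasing. One lies between each pair of consecutive poles, and one lies between the rightmost pole and $0$. Therefore $1/Y=m+W$, where $m=1/Y(\infty)>0$ and $W$ has the same form as $V$ with $b-1$ poles. This completes the induction.

All roots used are simple, so the parameters are analytic in the $w_k$. Multiplying all masses and conductances by $\varepsilon$ multiplies $V$ by $\varepsilon$. ∎

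## Appendix C: A balanced partition

We use a vertex-exchange argument of the kind familiar from the Győri–Lovász theorem [17]. Start from any partition into connected parts $T_j\ni v_j$, and suppose that $b_j>\lceil\ell/2\rceil$ for some $j$.

Since $d\ge2$ and $v_j$ is not a cut vertex, some $u\in T_j\setminus\{v_j\}$ has a transient neighbor outside $T_j$. Choose such a $u$ so that the component of $v_j$ in $T_j\setminus\{u\}$ is as large as possible.

Suppose that $T_j\setminus\{u\}$ has another component. Since $u$ is not a cut vertex of the whole graph, that component contains a state $u'$ with a transient neighbor outside $T_j$. Removing $u'$ instead of $u$ would leave $v_j$ in a larger component, a contradiction.

So $T_j\setminus\{u\}$ is connected, and we can move $u$ to the part of its outside neighbor. Repeat until $b_j=\lceil\ell/2\rceil$. The other parts then contain $\lfloor\ell/2\rfloor$ states off the path in total. ∎

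## References

[1] S. Redner, *A Guide to First-Passage Processes* (Cambridge University Press, 2001).

[2] M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A **53**, 193001 (2020).

[3] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[4] A. Pal and S. Reuveni, Phys. Rev. Lett. **118**, 030603 (2017).

[5] K. Avrachenkov, A. Piunovskiy, and Y. Zhang, Methodol. Comput. Appl. Probab. **20**, 1173 (2018).

[6] A. P. Riascos, D. Boyer, P. Herringer, and J. L. Mateos, Phys. Rev. E **101**, 062147 (2020).

[7] O. L. Bonomo and A. Pal, Phys. Rev. E **103**, 052129 (2021).

[8] J. M. Flynn and S. S. Pilyugin, arXiv:2204.07422 (2022).

[9] H. Chen, G. Li, and F. Huang, *First passage in discrete-time absorbing Markov chains under stochastic resetting*, arXiv:2111.01330 (2021).

[10] A. Pal and V. V. Prasad, Phys. Rev. Research **1**, 032001 (2019).

[11] S. Ahmad, K. Rijal, and D. Das, arXiv:2202.03766 (2022).

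[12] P. Julián-Salgado, L. Dagdug, and D. Boyer, arXiv:2311.11897 (2023).

[13] P. Julián-Salgado, P. Castro-Villarreal, L. Dagdug, and D. Boyer, arXiv:2605.08414 (2026).

[14] C. D. Suarez-Jimenez, A. P. Riascos, and D. Boyer, arXiv:2604.20770 (2026).

[15] B. A. Asner, SIAM J. Appl. Math. **18**, 407 (1970); J. H. B. Kemperman, SIAM J. Math. Anal. **13**, 331 (1982); O. Holtz and M. Tyaglov, arXiv:0912.4703 (2009).

[16] A. L. Duarte, Linear Algebra Appl. **113**, 173 (1989).

[17] L. Lovász, Acta Math. Acad. Sci. Hungar. **30**, 241 (1977); E. Győri, Colloq. Math. Soc. János Bolyai **18**, 485 (1978).
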